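# Small data blow-up for the Ozawa–Sunagawa system with arbitrary masses: exact lifespans and a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa and Sunagawa constructed special small data that blow up for a three-component Schrödinger system under a mass resonance condition. We show that their theorem holds for all positive masses. Under resonance, we show that every localized profile with nonzero first component blows up at all small amplitudes, and we compute the exact leading term of the lifespan. Without resonance, and outside four exceptional cases, small multiples of a Schwartz profile blow up if and only if its first component has nonzero mean. We also show that blow-up is generic in $H^s$, and we determine the shortest lifespan of small $H^s$ data.

## 1. Introduction

Let $m_1,m_2,m_3>0$ and $L_m=i\partial_t+\frac1{2m}\partial_x^2$. On $t>0$, $x\in\mathbb R$, consider

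$$L_{m_1}u_1=0,\quad L_{m_2}u_2=u_1^2,\quad L_{m_3}u_3=(\partial_xu_3)^2+Q(u_1,u_2)\frac{e^{2m_3u_3}}{2m_3},\qquad u(0)=\varphi. \tag{1.1}$$

The four choices of $Q$, and the numbers attached to them throughout the paper, are:

| $Q$ | $\mu$ | $\ell$ | $d$ | $a$ | $p=d/a$ | $p_*$ |
|---|---|---|---|---|---|---|
| $u_2^2$ | $2m_2$ | 4 | 4 | 1 | 4 | 2 |
| $u_1u_2$ | $m_2+m_1$ | 3 | 3 | 1/2 | 6 | 12/5 |
| $\overline{u_1}u_2$ | $m_2-m_1$ | 1 | 3 | 1/2 | 6 | 12/5 |
| $\lvert u_2\rvert u_2$ | $m_2$ | 2 | 4 | 1 | 4 | 2 |

The masses are *resonant* if $m_2=2m_1$ and $m_3=\mu$, that is, if $m_1:m_2:m_3=1:2:\ell$. Let $T(\varphi)$ be the lifespan of the $H^1$ solution. The Sobolev index $s$ is a positive integer, with $s=1$ when $Q=|u_2|u_2$. We write
$$\|\varphi\|_{H^s}=\sum_j\sum_{k\le s}\|\partial_x^k\varphi_j\|_2,\qquad \hat\phi(\xi)=\int e^{-ix\xi}\phi\,dx,\qquad \Sigma=\{\phi\in H^1:x\phi\in L^2\}.$$

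### Previous results

Ozawa and Sunagawa [1] proved the following.

> **Theorem OS.** Suppose the masses are resonant. For each $\varepsilon\in(0,1]$ there exists $\varphi$ with $\|\varphi\|_{H^s}=\varepsilon$ whose solution blows up in $H^s$ at a time between $c\varepsilon^{-p}$ and $C\varepsilon^{-p}$, where $c,C>0$ do not depend on $\varepsilon$.

Their data have $\varphi_2=\varphi_3=0$, and the phase of $\varphi_1$ is tuned separately for each $\varepsilon$. They note that their approach does not work without resonance. To my knowledge, this is still the best result for (1.1).

For related gauge-invariant equations and systems, lower bounds for the lifespan with explicit constants are known [2–4]. The optimality of the constant is left open in [4]. Kita [5] constructed particular small blow-up solutions for amplifying power nonlinearities. Ikeda and Wakasugi [6] proved small data blow-up for non-gauge-invariant powers under a sign condition. For a different quadratic system in higher dimensions, large data blow-up without mass resonance is proved in [7]. None of these results applies to (1.1).

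### New results

Call the following cases *exceptional*:
$$Q=\overline{u_1}u_2\ \text{ with } m_2=m_1;\qquad Q=|u_2|u_2\ \text{ with } m_2/m_1\in\{1,\tfrac43,4\}.$$
They are all non-resonant. There are none for $Q=u_2^2$ or $Q=u_1u_2$.

**Theorem 1 (lifespan).** *Let $\varphi\in\Sigma^3$, $M=\int\varphi_1\,dx$ and $T_\varepsilon=T(\varepsilon\varphi)$.*

*(i) If the masses are resonant and $\varphi_1\ne0$, then*
$$\lim_{\varepsilon\to0}\varepsilon^4T_\varepsilon=\frac{3\pi^2}{2m_1^2\|\hat\varphi_1\|_\infty^4}\quad(d=4),\qquad \lim_{\varepsilon\to0}\varepsilon^6T_\varepsilon=\frac{2\pi^3}{m_1^3\|\hat\varphi_1\|_\infty^6}\quad(d=3).$$

*(ii) Suppose the masses are not resonant and $M\neq0$. Put $\omega=e^{-i\ell\arg M}$. Then*
$$R_+(\omega)^{-1/a}\le\liminf_{\varepsilon\to0}(\varepsilon|M|)^pT_\varepsilon\le\limsup_{\varepsilon\to0}(\varepsilon|M|)^pT_\varepsilon\le R_-(\omega)^{-1/a}.$$
*Here $R_\pm\ge 0$ are bounded functions on the unit circle, defined in Section 4, which depend only on $Q$ and the masses. They coincide outside a countable set. In the non-exceptional cases, $\inf R_->0$. In the exceptional cases, $R_->0$ on a nonempty open set.*

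**Theorem 2 (global existence).** *Let $\varphi\in\mathcal S(\mathbb R)^3$. Suppose that $\varphi_1=0$, or that the masses are not resonant and $\int\varphi_1\,dx=0$. Then $T(\varepsilon\varphi)=\infty$ for all small $\varepsilon$.*

Together these give a complete dichotomy in every non-exceptional case. For a Schwartz profile $\varphi$ and small $\varepsilon$:

| Masses | $T(\varepsilon\varphi)\asymp\varepsilon^{-p}$ | $T(\varepsilon\varphi)=\infty$ |
|---|---|---|
| resonant | $\varphi_1\ne0$ | $\varphi_1=0$ |
| non-resonant | $\int\varphi_1\ne0$ | $\int\varphi_1=0$ |

**Theorem 3 (unweighted data).** *The following hold for all four $Q$ and all positive masses, without exception.*

*(i) The conclusion of Theorem OS holds.*

*(ii) The set $\{\varphi:T(\varphi)<\infty\}$ contains an open dense subset of $(H^s)^3$.*

*(iii) With the constant $C_Q\in(0,\infty)$ defined in (7.2),*
$$\lim_{\varepsilon\to0}\ \varepsilon^{p_*}\inf_{\|\varphi\|_{H^s}=\varepsilon}T(\varphi)=C_Q^{-p_*/d}.$$

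Thus the blow-up times $\varepsilon^{-4}$ and $\varepsilon^{-6}$ in Theorem OS can be lowered to $\varepsilon^{-2}$ and $\varepsilon^{-12/5}$, and no further. In particular, the lower bound stated in [1, Remark 1] needs a localization hypothesis to be uniform in the data.

The exception for $\overline{u_1}u_2$ in Theorem 1 cannot be removed (Remark 9). I do not know whether the three exceptions for $|u_2|u_2$ can be. Nor do I prove that the limit in Theorem 1(ii) exists at the countably many remaining phases.

**Method.** We use the Hopf–Cole reduction of [1], under which blow-up means that an auxiliary function $\sigma$ takes the value $1$. Without resonance, the zero frequency still makes $\sigma$ grow self-similarly in the region $|x|\lesssim\sqrt t$. We show that the self-similar profile winds around the origin, so a topological argument can replace the tuning of the phase.

Singularities were obtained from zeros of a complex Hopf–Cole transform by Poláčik and Šverák [8] for the Burgers equation. Waves forced at space-time resonances are studied in [9]. Section 6 uses a normal form in the sense of Shatah [10].

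## 2. Preliminaries

Let $K_\theta(x)=(2\pi i\theta)^{-1/2}e^{ix^2/2\theta}$ and $W(\theta)=e^{i\theta\partial^2/2}=K_\theta*$. Put
$$U_j(t)=W(t/m_j),\qquad D_j\mathcal N(t)=-i\int_0^tU_j(t-s)\mathcal N(s)\,ds.$$
Each $Q$ is positively homogeneous of degree two and has a Lipschitz real gradient. Hence, for pairs $b,\tilde b$ of $H^1$ functions,
$$\|Q(b)-Q(\tilde b)\|_{H^1}\le C(\|b\|_{H^1}+\|\tilde b\|_{H^1})\|b-\tilde b\|_{H^1}. \tag{2.1}$$
Also $Q(\zeta z_1,\zeta^2z_2)=\Gamma(\zeta)Q(z_1,z_2)$, where $\Gamma(\zeta)=|\zeta|^de^{i\ell\arg\zeta}$.

For $\varphi\in(H^s)^3$, the following formulas define functions in $C([0,\infty);H^s)$:
$$u_1=U_1\varphi_1,\quad u_2=U_2\varphi_2+D_2(u_1^2),\quad \sigma=U_3(1-e^{-2m_3\varphi_3})+D_3Q(u_1,u_2). \tag{2.2}$$

**Lemma 4.** *Problem (1.1) has a unique maximal solution in $C([0,T(\varphi));H^s)$, and*
$$T(\varphi)=\inf\{t:\sigma(t,x)=1\text{ for some }x\}.$$
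*If $T(\varphi)<\infty$, then $\|u_3(t)\|_\infty\to\infty$ as $t\uparrow T(\varphi)$.*

*Proof.* A solution lies in $C_tH^1\cap C^1_tH^{-1}$. The chain rule gives $L_{m_3}(1-e^{-2m_3u_3})=Q(u_1,u_2)$. Therefore $e^{-2m_3u_3}=1-\sigma$. This proves uniqueness and shows that $\sigma\neq1$ while the solution exists.

Conversely, suppose $\sigma\ne1$ on $[0,T]\times\mathbb R$. There $1-\sigma$ has a unique continuous logarithm equal to $-2m_3\varphi_3$ at $t=0$. Since $\sigma\to0$ as $|x|\to\infty$, uniformly on $[0,T]$, this is the principal logarithm for large $|x|$. So $u_3=-(2m_3)^{-1}\log(1-\sigma)$ lies in $C([0,T];H^s)$ and solves (1.1).

By the same decay, a finite infimum is attained at some point $(T,x_*)$ with $T>0$. Then $\operatorname{Re}u_3(t,x_*)\to+\infty$ as $t\uparrow T$. ∎

A *trap* for $\sigma$ is a continuous map $\gamma$ from a closed rectangle into $[0,\infty)\times\mathbb R$ such that:

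- $\operatorname{Re}\sigma\circ\gamma-1$ is negative on the left side and positive on the right side;
- $\operatorname{Im}\sigma\circ\gamma$ is negative on one of the other two sides and positive on the remaining one.

By the Poincaré–Miranda theorem, $\sigma=1$ somewhere on the image of a trap. Traps persist under locally uniformly small perturbations of $\sigma$.

Write $(E_\nu(t)b)(x)=e^{i\nu x^2/2t}b(x/t)$. Then $Q(E_{m_1}b_1,E_{m_2}b_2)=E_\mu Q(b_1,b_2)$. Completing the square gives the standard identities
$$U_j(t)\phi=t^{-1/2}E_{m_j}(t)W\!\left(\tfrac{-1}{m_jt}\right)\psi,\qquad \psi(\xi)=\left(\tfrac{m_j}{2\pi i}\right)^{1/2}\hat\phi(m_j\xi), \tag{2.3}$$
$$U_j(t-s)E_\nu(s)b=\left(\tfrac s\Lambda\right)^{1/2}E_\nu(\Lambda)W\!\left(\tfrac{t-s}{m_js\Lambda}\right)b,\qquad \Lambda=s+\tfrac{\nu(t-s)}{m_j}\ne0, \tag{2.4}$$
with a suitable choice of square root when $\Lambda<0$. In (2.3), $\psi\in H^1$ if $\langle x\rangle\phi\in L^2$.

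The algebra norm $\|b\|_A=(2\pi)^{-1}\|\hat b\|_1$ is invariant under $W(\theta)$. By Cauchy–Schwarz,
$$\|b\|_\infty\le\|b\|_A\le C\|b\|_2^{1/2}\|b'\|_2^{1/2},\qquad \|(W(\theta)-1)b\|_A\le C|\theta|^{1/4}\|b'\|_2. \tag{2.5}$$

Let $\widetilde D$ denote $D_3$ with the time integral restricted to $[1,t]$. By the dispersive estimate, for $t\ge1$ the omitted part is at most $Ct^{-1/2}\sup_{s\le1}\|\mathcal N(s)\|_1$ in $L^\infty$. It is harmless in all estimates below.

**Lemma 5.** *Let $k\ge0$ and $t\geq1$.*

*(a) If $\|\mathcal N(s)\|_1\le s^{k-1/2}$, then $\|\widetilde D\mathcal N(t)\|_\infty\le Ct^k$. If moreover $\|\mathcal N(s)\|_1=o(s^{k-1/2})$, the bound is $o(t^k)$.*

*(b) If $\mathcal N(s)=E_\nu(s)b(s)$ with $\|b(s)\|_A\le s^{k-1}$ and $(\nu,k)\neq(0,0)$, then $\|\widetilde D\mathcal N(t)\|_\infty\le Ct^k$.*

*Proof.* Part (a) follows from the dispersive estimate, the substitution $s=tr$ and dominated convergence. In (b), (2.4) gives the bound
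$$t^k\int_0^1r^{k-1/2}\,|r+\nu(1-r)/m_3|^{-1/2}dr,$$
and this integral is finite. ∎

## 3. Long-time asymptotics of $\sigma$

Fix $\varphi\in\Sigma^3$. Put
$$f=U_1\varphi_1,\quad g=U_2\varphi_2,\quad h=D_2(f^2),\quad S=S[\varphi_1]=D_3Q(f,h).$$
For the datum $\varepsilon\varphi$ we have $u_1=\varepsilon f$ and $u_2=\varepsilon g+\varepsilon^2h$. Denote the third function in (2.2) by $\sigma_\varepsilon$.

For $\alpha,\beta,\alpha+\beta\ne0$ we have the Gaussian product rule
$$K_\alpha(x-y)K_\beta(x-y')=K_{\alpha+\beta}(y-y')\,K_{\frac{\alpha\beta}{\alpha+\beta}}\!\left(x-\tfrac{\beta y+\alpha y'}{\alpha+\beta}\right). \tag{3.1}$$
Set $\kappa=\frac1{2m_1}-\frac1{m_2}$, $\beta(t,r)=\frac t{m_2}+\kappa r$ and $y_0=\frac{y_1+y_2}2$. Note that $\beta(t,r)\asymp t$ for $0\le r\le t$. By (3.1),
$$h(t,x)=-i\iint\varphi_1(y_1)\varphi_1(y_2)\int_0^tK_{2r/m_1}(y_1-y_2)K_{\beta(t,r)}(x-y_0)\,dr\,dy_1dy_2. \tag{3.2}$$

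Replacing $\varphi_1$ by the Dirac mass gives $f_*=K_{t/m_1}$ and $h_*=H(x^2/2t)$, where
$$H(z)=-\frac{\sqrt{m_1/2}}{2\pi}\int_0^1\frac{e^{iz/\beta(1,r)}}{\sqrt{r\beta(1,r)}}\,dr. \tag{3.3}$$
Thus $Q(f_*,h_*)=t^{a-1}G(x^2/2t)$, with the bounded continuous function
$$G(z)=Q\big((m_1/2\pi i)^{1/2}e^{im_1z},H(z)\big).$$
The Duhamel integral $D_3Q(f_*,h_*)$ converges in $\mathcal S'$. It is even in $x$ and self-similar. The next proof shows that it is a continuous function, so we may define $F$ on $[0,\infty)$ by
$$D_3Q(f_*,h_*)=t^aF(x^2/2t).$$
The equation $L_{m_3}(t^aF)=t^{a-1}G$ becomes
$$\mathcal PF:=zF''+(\tfrac12-im_3z)F'+im_3aF=m_3G\qquad(z>0). \tag{3.4}$$
It holds in distributions, and hence classically. In particular $F\not\equiv0$.

**Proposition 6.** *The function $F$ is bounded and continuous. There is $\delta(t)\to0$ such that, for $t\ge1$, $x\in\mathbb R$ and $0<\varepsilon\le1$,*
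$$\left|\sigma_\varepsilon(t,x)-\varepsilon^dt^a\,\Gamma\big(\hat\varphi_1(m_1x/t)\big)F(x^2/2t)\right|\le\delta(t)(1+\varepsilon^dt^a). \tag{3.5}$$
*In the resonant case, $F(z)=F(0)e^{im_3z}$, where*
$$|F(0)|=\frac{2m_1^2}{3\pi^2}\quad(d=4),\qquad |F(0)|^2=\frac{m_1^3}{2\pi^3}\quad(d=3).$$
*In the non-resonant case, $F(z)\to0$ as $z\to\infty$, and (3.5) also holds with $\hat\varphi_1(m_1x/t)$ replaced by $M$.*

*Proof.* If $F$ vanishes at infinity, the two versions of (3.5) are equivalent, because $x/t\to0$ when $x^2/t$ stays bounded. The free part of $\sigma_\varepsilon$ is $O(t^{-1/2})$, since $\Sigma\subset L^1\cap L^\infty$. It therefore suffices to prove two claims as $t\to\infty$.

**(A)** $t^{-a}S(t,x)-\Gamma(\hat\varphi_1(m_1x/t))F(x^2/2t)\to0$, uniformly in $x$.

**(B)** For $\mathcal N_\varepsilon=Q(u_1,u_2)-\varepsilon^dQ(f,h)$, we have $\|\widetilde D\mathcal N_\varepsilon(t)\|_\infty=o(1)(1+\varepsilon^dt^a)$, uniformly in $\varepsilon$.

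By (2.3), $f=t^{-1/2}E_{m_1}w(t)$ and $g=t^{-1/2}E_{m_2}\tilde w(t)$, with $w,\tilde w$ bounded in $H^1$. Moreover,
$$w(t)\to\psi:=(m_1/2\pi i)^{1/2}\hat\varphi_1(m_1\cdot)\quad\text{in }H^1.$$

If $d=3$, then $\mathcal N_\varepsilon=\varepsilon^2t^{-1}E_\mu Q(w,\tilde w)$. Lemma 5(b) with $k=1/6$ gives the bound $C\varepsilon^2t^{1/6}=Ct^{-1/6}(\varepsilon^3t^{1/2})^{2/3}$. This proves (B) for $d=3$. The remaining claims fall into three cases.

**Case 1: $m_2=2m_1$.** By (2.4), $h=E_{m_2}v(t)$, where
$$v(t)=-i\int_0^1r^{-1/2}W\!\left(\tfrac{1-r}{m_2tr}\right)[w(tr)^2]\,dr.$$
So $v$ is bounded in $H^1$ and converges there to $-2i\psi^2$. Hence $Q(f,h)=t^{a-1}E_\mu q(t)$, where $q=Q(w,v)$ is bounded in $H^1$ and converges there to
$$q_\infty=G_0\,\Gamma(\hat\varphi_1(m_1\cdot)),\qquad G_0=Q\big((m_1/2\pi i)^{1/2},-m_1/\pi\big).$$
Here $\mu=\ell m_1>0$. Put $\lambda=r+\mu(1-r)/m_3$ and $z=x^2/2t$. By (2.4) and dominated convergence in $H^1$,
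$$t^{-a}S(t,x)=-i\int_0^1r^{a-1/2}\lambda^{-1/2}e^{i\mu z/\lambda}q_\infty\!\left(\tfrac x{t\lambda}\right)dr+o(1), \tag{3.6}$$
uniformly in $x$. Since $G=G_0e^{i\mu z}$, (2.4) with $b=1$ likewise gives
$$F(z)=-iG_0\int_0^1r^{a-1/2}\lambda^{-1/2}e^{i\mu z/\lambda}dr.$$

If $m_3=\mu$, then $\lambda\equiv1$. This gives (A) and $|F(0)|=|G_0|/(a+\frac12)$, which is the stated value.

If $m_3\ne\mu$, then $r\mapsto1/\lambda$ is a diffeomorphism. The functions $r\mapsto r^{a-1/2}\lambda^{-1/2}q_\infty(\xi/\lambda)$, $\xi\in\mathbb R$, form a precompact subset of $L^1(0,1)$. By the Riemann–Lebesgue lemma, both $F(z)$ and the integral in (3.6) tend to zero as $z\to\infty$, uniformly in $x/t$. For bounded $z$ we have $x/t\to0$. This proves (A).

For $d=4$, (2.1) gives $\mathcal N_\varepsilon=E_\mu b$ with $\|b\|_{H^1}\le C(\varepsilon^2t^{-1}+\varepsilon^3t^{-1/2})$. By the proof of Lemma 5(b),
$$\|\widetilde D\mathcal N_\varepsilon\|_\infty\le C(\varepsilon^2+\varepsilon^3t^{1/2})\le Ct^{-1/4}(1+\varepsilon^4t),$$
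which is (B).

**Case 2: $m_2\ne2m_1$ and $d=4$.** Now $\kappa\neq0$, and $Q$ depends only on its second argument. We first note that, for real $A$ and $B$,
$$\left|\int_0^1e^{i(A\rho^{-2}+B\rho^2)}d\rho\right|\le C\min(1,|B|^{-1/2}). \tag{3.7}$$
If $AB\ge0$, the second derivative of the phase has modulus at least $2|B|$. If $AB<0$, the first derivative has at most two intervals of monotonicity, and has modulus at least $2|B|^{1/2}$ for $\rho\geq|B|^{-1/2}$. In both cases van der Corput's lemma gives (3.7).

Put $h^t(x)=h(t,\sqrt t\,x)$. By (3.2),
$$\widehat{h^t}(\eta)=-i\iint\varphi_1(y_1)\varphi_1(y_2)e^{-i\eta y_0/\sqrt t}\int_0^1K_{2r/m_1}\!\left(\tfrac{y_1-y_2}{\sqrt t}\right)e^{-i\beta(1,r)\eta^2/2}\,dr\,dy_1dy_2.$$
By (3.7) with $r=\rho^2$, the inner integral is bounded by $C\langle\eta\rangle^{-1}$. So $h^t$ is bounded in $L^2$. By dominated convergence, $h^t\to M^2h_*(1)$ in $L^2$. Consequently,
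$$\|Q(h_*(t))\|_1=Ct^{1/2},\qquad \|Q(h(t))-\Gamma(M)Q(h_*(t))\|_1=o(t^{1/2}).$$
Since $U_3(t)$ maps $L^1$ into $C_0(\mathbb R)$, the function $F$ is continuous and vanishes at infinity. Lemma 5(a) gives (A).

For (B), the inequality $|Q(\zeta+\zeta')-Q(\zeta)-Q(\zeta')|\le C|\zeta||\zeta'|$ gives
$$\mathcal N_\varepsilon=\varepsilon^2Q(g)+O(\varepsilon^3|g||h|).$$
Splitting at $|x|=t^{3/4}$ and using the convergence of $h^t$, we get
$$\|gh\|_1\le Ct^{3/8}\|g\|_\infty\|h\|_2+t^{1/4}\|g\|_2\|h^t\|_{L^2(|x|>t^{1/4})}=O(t^{1/8})+o(t^{1/4}).$$
Also $Q(g)=t^{-1}E_\mu Q(\tilde w)$ with $\mu>0$. The two parts of Lemma 5 yield $\|\widetilde D\mathcal N_\varepsilon\|_\infty\le C\varepsilon^2+\varepsilon^3o(t^{3/4})$, which implies (B).

**Case 3: $m_2\ne2m_1$ and $d=3$.** Use the upper sign for $u_1u_2$ and the lower sign for $\overline{u_1}u_2$. Let $\varphi_1^+=\varphi_1$ and $\varphi_1^-=\overline{\varphi_1}$. For $0<r<s<1$, put
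$$\alpha=\pm\frac s{m_1},\quad\beta=\beta(s,r),\quad\theta=\frac{\alpha\beta}{\alpha+\beta}+\frac{1-s}{m_3},\quad y_*=\frac{\beta y_3+\alpha y_0}{\alpha+\beta}.$$
Then $\partial_r(\alpha+\beta)=\kappa\neq0$ and $\partial_r\theta=\kappa\alpha^2/(\alpha+\beta)^2\ne0$. So the open set $\Omega$ where $\alpha+\beta\ne0$ and $\theta\ne0$ has full measure in the triangle. Formulas (3.1), (3.2) and scaling give
$$t^{-1/2}S(t,\sqrt t\,x)=\int_{\mathbb R^3}\varphi_1(y_1)\varphi_1(y_2)\varphi_1^\pm(y_3)\,\mathcal K(x;y/\sqrt t)\,dy, \tag{3.8}$$
$$\mathcal K(x;y)=-\iint_\Omega K_{2r/m_1}(y_1-y_2)K_{\alpha+\beta}(y_3-y_0)K_\theta(x-y_*)\,dr\,ds.$$

We check absolute convergence. The last integrand has modulus $C|r(\alpha+\beta)\theta|^{-1/2}$, independently of $x$ and $y$. With $r=s\rho$ we have $(\alpha+\beta)\theta=s\,l_\rho(s)$, where $l_\rho$ is affine and $|l_\rho(1)|=\beta(1,\rho)/m_1\ge c>0$. Every affine function $l$ satisfies $\int_0^1|l|^{-1/2}\le C|l(1)|^{-1/2}$. Hence the modulus has integral
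$$C\int_0^1\!\!\int_0^1\rho^{-1/2}|l_\rho(s)|^{-1/2}ds\,d\rho<\infty.$$
This justifies (3.8), by testing against Schwartz functions and using Fubini's theorem. It also shows that $F(x^2/2)=\mathcal K(x;0)$ is bounded and continuous.

Write the integrand as $A(r,s)e^{i\Psi}$, where $A\in L^1(\Omega)$ is its value at $x=0$, $y=0$. On compact subsets of $\Omega$, uniformly for $|y|\le1$,
$$\partial_r\Psi=-\frac{x^2\partial_r\theta}{2\theta^2}+O(\langle x\rangle),\qquad\partial_r^2\Psi=O(\langle x\rangle^2).$$
Approximate $A$ in $L^1$ by functions in $C_c^\infty(\Omega)$ and integrate by parts in $r$. This shows that $\mathcal K(x;y)\to0$ as $|x|\to\infty$, uniformly for $|y|\le1$. For bounded $x$, dominated convergence applies as $y\to0$. Therefore $F$ vanishes at infinity, and $\sup_x|\mathcal K(x;y)-\mathcal K(x;0)|\to0$ as $y\to0$. Now (A) follows from (3.8). ∎

## 4. The profile winds around the origin

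In this section the masses are non-resonant, and we write $m=m_3$.

Let $|\omega|=1$. We say that a continuous function $\Phi$ *crosses $\omega$* on a compact interval $I\subset[0,\infty)$ if $\operatorname{Re}(\bar\omega\Phi)>0$ on $I$ and $\operatorname{Im}(\bar\omega\Phi)$ has strictly opposite signs at the endpoints of $I$. Define
$$R_+(\omega)=\max\{\rho\ge0:\rho\omega\in F([0,\infty))\cup\{0\}\},$$
$$R_-(\omega)=\sup\Big\{\min_I\operatorname{Re}(\bar\omega F):F\text{ crosses }\omega\text{ on }I\Big\},\qquad\sup\emptyset=0.$$
Then $0\le R_-\le R_+\le\|F\|_\infty$, and $R_-$ is lower semicontinuous.

Suppose $F(z_0)=R_+(\omega)\omega\ne0$. If $z_0>0$ is not a local extremum of $\arg F$, then $F$ crosses $\omega$ on intervals contained in arbitrarily small neighbourhoods of $z_0$. In that case $R_-(\omega)=R_+(\omega)$. A real function on an interval has only countably many local extreme values. Hence $R_-=R_+$ outside a countable set.

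We now expand $F$ at infinity. An *expansion* means that, for every $N$, the function equals up to $O(z^{-N})$ a finite linear combination of terms $z^{-k}(\log z)^je^{i\nu z}$. We call $\nu$ the *frequency* of such a term. The coefficients are unique, since a nonzero trigonometric polynomial does not tend to zero.

If $m_2\neq2m_1$, the substitution $\nu=1/\beta(1,r)$ writes (3.3) as $\int_{m_2}^{2m_1}|\nu-m_2|^{-1/2}A(\nu)e^{i\nu z}d\nu$, with $A$ smooth and nowhere zero. The endpoint expansion of such Fourier integrals [11, Ch. II] gives
$$H(z)\sim e^{im_2z}\sum_{j\ge0}A_jz^{-1/2-j}+e^{2im_1z}\sum_{j\ge0}B_jz^{-1-j},\qquad A_0B_0\ne0.$$

It follows that, for all masses, $G$ has an expansion without logarithms. Its unique leading term is $cz^{-k_0}e^{i\mu z}$, where $c\ne0$ and $k_0<a+\frac12$. If $m_2=2m_1$, then $k_0=0$ and there are no other terms. If $m_2\ne2m_1$, the terms are as follows.

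- For $u_2^2$, we have $k_0=1$, and all frequencies are positive.
- For $u_1u_2$ and $\overline{u_1}u_2$, we have $k_0=\frac12$. The only other frequency is $3m_1$ and $m_1$ respectively. It occurs with integer $k$, starting with a nonzero term at $k=1$.
- For $|u_2|u_2$, we have $k_0=1$. Write $H=A_0z^{-1/2}e^{im_2z}(1+\zeta)$ and expand $(1+\zeta)^{3/2}(1+\bar\zeta)^{1/2}$. The frequencies are $m_2+j(2m_1-m_2)$, $j\in\mathbb Z$, and the $j$th occurs only with $k\ge1+|j|/2$.

In the last case, a zero frequency with $|j|\le2$ requires $m_2/m_1\in\{1,\frac43,4\}$. Thus:
$$\text{in the non-exceptional cases, $G$ has no term with $\nu=0$ and $k\le k_0+1$.} \tag{4.1}$$

**Lemma 7.** *The function $F$ has an expansion. It is the sum of a series $e^{imz}\sum_{j\geq0}c_jz^{-a-1/2-j}$ and of one series for each term $z^{-k}e^{i\nu z}$ occurring in $G$. The latter series has frequency $\nu$, its powers decrease in integer steps, and its leading term is a nonzero multiple of*

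- *$z^{-k-1}e^{i\nu z}$, if $\nu\notin\{0,m\}$;*
- *$z^{-k}e^{i\nu z}$, if $\nu=0$, or if $\nu=m$ and $k\ne a+\frac12$;*
- *$z^{-k}(\log z)e^{imz}$, if $\nu=m$ and $k=a+\frac12$.*

*Proof.* Direct calculation gives
$$\mathcal P(z^{-k}e^{i\nu z})=e^{i\nu z}\Big[\nu(m-\nu)z^{1-k}+i\big(m(k+a)+\tfrac\nu2-2\nu k\big)z^{-k}+k(k+\tfrac12)z^{-k-1}\Big].$$
The middle coefficient equals $im(k+a)$ when $\nu=0$, and $im(a+\frac12-k)$ when $\nu=m$. So (3.4) can be solved formally, term by term, by recursion. When $\nu=m$ and $k=a+\frac12$, use the $k$-derivative of this identity. It introduces one factor $\log z$, and no further degeneracy occurs at larger $k$.

Truncating the formal solution gives, for each $N>2$, a function $F_N$ that is bounded on $[1,\infty)$ and satisfies $e_N:=\mathcal P(F-F_N)=O(z^{-N})$.

The equation $\mathcal PY=0$ is Kummer's equation in the variable $imz$. By [12, Ch. 7] it has solutions with full asymptotic expansions in integer steps,
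$$Y_0=z^a(1+O(z^{-1})),\qquad Y_1=z^{-a-1/2}e^{imz}(1+O(z^{-1})).$$
Their Wronskian is $\mathcal W(z)=cz^{-1/2}e^{imz}$ with $c\neq0$. The function
$$\int_z^\infty\frac{Y_0(z)Y_1(\zeta)-Y_1(z)Y_0(\zeta)}{\zeta\,\mathcal W(\zeta)}\,e_N(\zeta)\,d\zeta$$
solves $\mathcal PY=e_N$ and is $O(z^{-N})$. Hence $F=F_N+C_0Y_0+C_1Y_1+O(z^{-N})$. Since $F$ is bounded, $C_0=0$. ∎

**Proposition 8.** *In the non-exceptional cases, $F$ crosses every $\omega$. In the exceptional cases, $F$ crosses some $\omega$.*

By lower semicontinuity, this proves the assertions about $R_-$ in Theorem 1(ii).

*Proof. Non-exceptional cases.* If $\mu=m$, Lemma 7 gives $F=cz^{-k_0}e^{imz}(1+o(1))$ with $c\ne0$. So $F$ crosses every $\omega$.

Let $\mu\ne m$. By (4.1), $\mu\neq0$. By Lemma 7 and (4.1), the frequency $\mu$ occurs in $F$ at the exact order $z^{-k_0-1}$, and all frequencies other than $\mu$ and $m$ occur at smaller orders. Let $\chi(z)>0$ be the largest order occurring in $F$. Then
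$$F/\chi=\Phi+o(1),\qquad\Phi(z)=Ae^{i\mu z}+Be^{imz},\qquad(A,B)\ne(0,0).$$
If $\mu<0$, then $Q=\overline{u_1}u_2$ and $k_0+1=\frac32$, while the frequency $m$ carries only integer powers of $z$. In that case $AB=0$.

We claim that $\Phi$ crosses every $\omega$. If $|A|\ne|B|$, then $\Phi$ has no zeros and its argument is unbounded, which proves the claim. If $|A|=|B|$, then $\mu>0$ and
$$\Phi=2|A|e^{i(\frac{\mu+m}2z+c_1)}\cos\big(\tfrac{|\mu-m|}2z+c_2\big).$$
Put $L=\pi(\mu+m)/|\mu-m|>\pi$. Between successive zeros, a branch of $\arg\Phi$ increases through the intervals
$$\big(c+j(L-\pi),\ c+j(L-\pi)+L\big),\qquad j=0,1,2,\dots$$
These open intervals cover a half-line, so the claim holds again.

By Dirichlet's approximation theorem, there are $z_j\to\infty$ with $e^{i\mu z_j}\to1$ and $e^{imz_j}\to1$. If $\Phi$ crosses $\omega$ on $I$, then $F$ crosses $\omega$ on $I+z_j$ for large $j$.

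*Exceptional cases.* Suppose $F$ crosses no $\omega$. Then $\arg F$ is locally constant where $F\ne0$. For large $z$, the function $G$ is nonzero and real analytic. By (3.4), $F$ is real analytic there and not identically zero. So for some $\omega$, the function $\bar\omega F$ is real for all large $z$. The frequencies $\nu$ and $-\nu$ must therefore occur in $F$ at the same orders.

This contradicts Lemma 7. For $\overline{u_1}u_2$ with $m_1=m_2$, the frequency $m_1$ occurs and no negative frequency does. For $|u_2|u_2$, the frequency $m_2$ occurs at order $z^{-2}$ or larger, while $-m_2$ occurs at order $z^{-5/2}$ at most. ∎

**Remark 9 (the first exception is necessary).** Let $Q=\overline{u_1}u_2$, $m_1=m_2=1$ and $m_3=m\ge3$. Substituting $\nu=r/(2-r)$ in (3.3) gives
$$G(z)=c\int_0^1\nu^{-1/2}(1+\nu)^{-1}e^{i\nu z}d\nu.$$
Apply (2.4) with $b=1$ and $t=1$, and substitute $k=\nu/\Lambda$ in the time integral. This gives
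$$F(z)=-ic\int_0^me^{ikz}k^{-1/2}\left[\frac1k\int_0^k\frac{\mathbf 1_{\nu<1}\,d\nu}{(1+\nu)(1-\nu/m)}\right]dk.$$
Since $m\ge3$, the inner integrand is nonincreasing, and so is its average. The sine transform of a nonnegative nonincreasing integrable function is nonnegative. Thus $F$ stays in a closed half-plane, and $R_+=0$ on an open half-circle. For those phases, Theorem 1(ii) gives $\varepsilon^6T_\varepsilon\to\infty$.

## 5. Proof of Theorem 1

Put $t=\tau\varepsilon^{-p}$, so that $\varepsilon^dt^a=\tau^a$.

**Lower bounds.** Fix $\tau_1$ with $\tau_1^a|F(0)|\|\hat\varphi_1\|_\infty^d<1$ in case (i), or with $\tau_1^a|M|^dR_+(\omega)<1$ in case (ii). In case (ii) we use the version of (3.5) with $\Gamma(M)=|M|^d\bar\omega$.

For $\tau\le\tau_1$, the main term in (3.5) stays in a fixed compact set that does not contain $1$. Hence there is $t_0$, independent of $\varepsilon$, such that $\sigma_\varepsilon\neq1$ for $t_0\le t\le\tau_1\varepsilon^{-p}$. On $[0,t_0]$ we have $\|\sigma_\varepsilon\|_\infty=O(\varepsilon)$. By Lemma 4, $\liminf\varepsilon^pT_\varepsilon\ge\tau_1$.

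**Upper bound in (ii).** Let $F$ cross $\omega$ on $I$, and choose $\tau_1$ with $\tau_1^a|M|^d\min_I\operatorname{Re}(\bar\omega F)>1$. Choose $\tau_0>0$ with $\tau_0^a|M|^d\|F\|_\infty<1$. By Proposition 6,
$$\sigma_\varepsilon(t,\sqrt{2tz})\to\tau^a|M|^d\bar\omega F(z)$$
uniformly for $(\tau,z)\in[\tau_0,\tau_1]\times I$. So $(\tau,z)\mapsto(t,\sqrt{2tz})$ is a trap for small $\varepsilon$, and $T_\varepsilon\le\tau_1\varepsilon^{-p}$. Optimizing over $I$ and $\tau_1$ gives the bound.

**Upper bound in (i).** Let $\tau_1^a|F(0)|\|\hat\varphi_1\|_\infty^d>1$. Choose $\xi_0\ne0$ so that the continuous function
$$B(\tau)=\tau^aF(0)\,\Gamma\big(\hat\varphi_1(m_1\xi_0\sqrt{\tau_1/\tau})\big)$$
satisfies $|B(\tau_1)|>1$. Since $B(\tau)\to0$ as $\tau\to0$, there is a largest $\tau_0\in(0,\tau_1)$ with $|B(\tau_0)|=\frac12$. On $[\tau_0,\tau_1]$, write $B=|B|e^{i\vartheta}$ with $\vartheta$ continuous. Fix $\eta_0\in(0,\pi/2)$ with $|B(\tau_1)|\cos\eta_0>1$.

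Choose $z_\varepsilon\in(2\pi/m_3)\mathbb Z$ with $z_\varepsilon=\frac12\xi_0^2\tau_1\varepsilon^{-p}+O(1)$. For $(\tau,\eta)\in[\tau_0,\tau_1]\times[-\eta_0,\eta_0]$, put
$$z=z_\varepsilon+\frac{\eta-\vartheta(\tau)}{m_3},\qquad x=\operatorname{sgn}(\xi_0)\sqrt{2tz}.$$
Then $x/t\to\xi_0\sqrt{\tau_1/\tau}$, and (3.5) gives $\sigma_\varepsilon(t,x)\to|B(\tau)|e^{i\eta}$ uniformly. So $(\tau,\eta)\mapsto(t,x)$ is a trap for small $\varepsilon$, and $T_\varepsilon\le\tau_1\varepsilon^{-p}$.

Thus $\varepsilon^pT_\varepsilon\to(|F(0)|\|\hat\varphi_1\|_\infty^d)^{-1/a}$. Inserting the value of $|F(0)|$ completes the proof. ∎

## 6. Proof of Theorem 2

By Lemma 4, it suffices to show that $\sup_{t\geq0}\|\sigma_\varepsilon(t)\|_\infty\le C\varepsilon$. We have $\|\sigma_\varepsilon(t)\|_{H^1}\le C\varepsilon$ for $t\le1$. So it is enough to prove
$$\sup_{t\ge1}\|\widetilde DQ(u_1,u_2)(t)\|_\infty\le C\varepsilon^2. \tag{6.1}$$

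If $\varphi_1=0$, then either $Q(u_1,u_2)=0$, or $Q(u_1,u_2)=\varepsilon^2t^{-1}E_\mu Q(\tilde w)$ with $\mu>0$. Lemma 5(b) gives (6.1). From now on the masses are non-resonant and $\hat\varphi_1(0)=0$, so $\psi(0)=0$.

### 6.1. The case $m_2\ne2m_1$

We first show that $h$ scatters. A Fourier transform gives
$$\widehat{U_2(-t)h(t)}(\eta)=-i\int_0^te^{-i\kappa s\eta^2/2}J(s,\eta)\,ds,$$
$$J(s,\eta)=\frac1{2\pi}\int e^{-is\zeta^2/m_1}\hat\varphi_1(\tfrac\eta2+\zeta)\hat\varphi_1(\tfrac\eta2-\zeta)\,d\zeta.$$
Apply Plancherel's theorem in $\zeta$ and Taylor expand the resulting Gaussian. For $s\geq1$ we obtain
$$J=cs^{-1/2}\hat\varphi_1(\eta/2)^2+s^{-3/2}J_1(\eta)+s^{-5/2}J_2(s,\eta),$$
with $J_1\in\mathcal S$ and $J_2(s)$ bounded in $\mathcal S$. Since $\hat\varphi_1(\eta/2)^2/\eta^2\in\mathcal S$ and $\kappa\ne0$, we can integrate the first term by parts in $s$. With $j_0,j_1,j_2\in\mathcal S$, the result is
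$$\widehat{U_2(-t)h(t)}=j_0+j_1\int_1^te^{-i\kappa s\eta^2/2}\frac{ds}{s^{3/2}}-i\int_1^te^{-i\kappa s\eta^2/2}J_2\frac{ds}{s^{5/2}}+t^{-1/2}e^{-i\kappa t\eta^2/2}j_2.$$
This converges in $L^2$, at the rate $O(t^{-1/2})$, to a limit $\hat\phi_+$. The first three terms are bounded in $H^1_\eta$. For the second term this follows from the Fresnel bound
$$\Big|\eta\int_1^ts^{-1/2}e^{-i\kappa s\eta^2/2}ds\Big|\le C.$$
Hence $\langle x\rangle\phi_+\in L^2$.

Put $g_+=U_2(t)(\varepsilon\varphi_2+\varepsilon^2\phi_+)$. Then $\|u_2-g_+\|_2\le C\varepsilon^2t^{-1/2}$, and so
$$\|Q(u_1,u_2)-Q(u_1,g_+)\|_1\le C\varepsilon^3t^{-1/2}.$$
Lemma 5(a) handles this difference. By (2.3), $Q(u_1,g_+)=t^{-1}E_\mu b(t)$ with $\|b(t)\|_{H^1}\le C\varepsilon^2$. If $\mu\ne0$, Lemma 5(b) proves (6.1).

Suppose $\mu=0$, so that $Q=\overline{u_1}u_2$. By (2.3) and (2.5),
$$\|b(t)-b_\infty\|_A\le C\varepsilon^2t^{-1/4},\qquad b_\infty=\varepsilon\bar\psi\psi_+,\qquad \|\psi_+\|_{H^1}\le C\varepsilon,$$
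where $\psi_+$ is the amplitude of $g_+$ in (2.3). Now $\Lambda=s$ in (2.4), so $b-b_\infty$ contributes at most $C\varepsilon^2\int_1^\infty s^{-5/4}ds$. It remains to bound
$$\int_1^tU_3(t-s)[b_\infty(\cdot/s)]\,\frac{ds}s.$$
The part $s\le\sqrt t$ is at most $C\|b_\infty\|_1\int_1^{\sqrt t}(t-s)^{-1/2}ds\le C\varepsilon^2$. For $s\geq\sqrt t$, (2.4) and (2.5) give
$$U_3(t-s)[b_\infty(\cdot/s)](x)=b_\infty(x/s)+O(\varepsilon^2t^{1/4}s^{-1/2}).$$
The error contributes $O(\varepsilon^2)$. Finally, $\psi(0)=0$ gives
$$\int_0^\infty|b_\infty(x/s)|\frac{ds}s\le\int_{\mathbb R}\frac{|b_\infty(\xi)|}{|\xi|}d\xi\le\varepsilon\|\psi/\xi\|_2\|\psi_+\|_2\le C\varepsilon^2.$$
This proves (6.1).

### 6.2. The case $m_2=2m_1$, $m_3\ne\mu$

Recall that $h=E_{m_2}v$. Since $h(1)\in\mathcal S$, (2.3) and (2.4) give, for some $\psi_0\in\mathcal S$,
$$t^{1/2}v(t)=W\!\left(\tfrac{-1}{m_2t}\right)\Big[\psi_0-i\int_1^ts^{-1/2}W\!\left(\tfrac1{m_2s}\right)[w(s)^2]\,ds\Big].$$
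In $\mathcal S$ we have $W(\frac1{m_2s})[w(s)^2]=\psi^2+O(s^{-1})$. Therefore $v=-2i\psi^2+t^{-1/2}v_0(t)$, where $v_0$ and $t\partial_tv_0$ are bounded in $\mathcal S$ for $t\ge1$. The same bounds hold for $w$ and $\tilde w$. Thus $u_j=E_{m_j}b_j$ for $j=1,2$, with
$$b_1=\varepsilon t^{-1/2}w,\qquad b_2=-2i\varepsilon^2\psi^2+\varepsilon t^{-1/2}(\tilde w+\varepsilon v_0).$$

Let $\rho=(\xi^2+t^{-1})^{1/2}$. For a weight $X$, write $b=\mathcal O(X)$ if, for every $N$,
$$|(t\partial_t)^j\partial_\xi^kb|\le C_NX\rho^{-k}\langle\xi\rangle^{-N}\quad\text{a.e.}\qquad(j\le1,\ j+k\le2,\ t\geq1).$$
Since $\psi(0)=0$, we have $b_1,b_2=\varepsilon\,\mathcal O(\rho^2+t^{-1/2})$. Since $Q$ is homogeneous of degree two with Lipschitz gradient,
$$q:=Q(b_1,b_2)=\varepsilon^2\mathcal O(\rho^4+t^{-1}).$$
Put $c_0=\frac\mu2(1-\frac\mu{m_3})\ne0$ and
$$n=\frac q{c_0\rho^2}=\varepsilon^2\mathcal O(\rho^2+t^{-1}\rho^{-2}).$$
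Note that $t^{-1}\rho^{-2}\le1$ and $c_0\xi^2n=q-c_0n/t$. Direct calculation gives
$$L_{m_3}(E_\mu n)=E_\mu\Big[q+\frac et+\frac{\partial_\xi^2n}{2m_3t^2}\Big],$$
$$e=it\partial_tn+i\big(\tfrac\mu{m_3}-1\big)\xi\partial_\xi n+\big(\tfrac{i\mu}{2m_3}-c_0\big)n.$$

We estimate the two error terms. First,
$$|e|+\rho|\partial_\xi e|\le C\varepsilon^2(\rho^2+t^{-1}\rho^{-2})\langle\xi\rangle^{-3}.$$
Decompose $e$ smoothly into pieces supported where $\rho\sim2^j$, and apply (2.5) to each piece. This gives
$$\|e(t)\|_A\le C\varepsilon^2\sum_{2^j\gtrsim t^{-1/2}}\frac{2^{2j}+t^{-1}2^{-2j}}{(1+2^j)^3}\le C\varepsilon^2.$$
Second,
$$\|t^{-2}E_\mu\partial_\xi^2n\|_{L^1_x}\le C\varepsilon^2t^{-1}\int\rho^{-2}d\xi\le C\varepsilon^2t^{-1/2}.$$
By Lemma 5 with $k=0$, both error terms have Duhamel integrals of size $O(\varepsilon^2)$ in $L^\infty$. Therefore
$$\widetilde DQ(u_1,u_2)(t)=E_\mu(t)n(t)-U_3(t-1)E_\mu(1)n(1)+O_{L^\infty}(\varepsilon^2).$$
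Finally, $\|n(t)\|_\infty+\|E_\mu(1)n(1)\|_{H^1}\le C\varepsilon^2$. This proves (6.1) and Theorem 2. ∎

## 7. Proof of Theorem 3

For a datum $(\zeta\phi,0,0)$ with $\zeta\in\mathbb C$, we have exactly $\sigma=\Gamma(\zeta)S[\phi]$.

**(i)** Take $\phi\in\mathcal S$ with $\|\phi\|_{H^s}=1$ and $\int\phi\ne0$. By Proposition 6 and $F\not\equiv0$, we have $\|S[\phi](t)\|_\infty\asymp t^a$ for large $t$. Also $\|S[\phi](t)\|_\infty\le Ct$ for $t\le1$. So the first time $t_\varepsilon$ at which $\varepsilon^d\|S[\phi](t)\|_\infty=1$ satisfies $t_\varepsilon\asymp\varepsilon^{-p}$ for $0<\varepsilon\le1$.

As in [1], choose $\zeta$ with $|\zeta|=\varepsilon$ so that $\Gamma(\zeta)S[\phi](t_\varepsilon,\cdot)$ takes the value $1$. By Lemma 4, the solution blows up exactly at $t_\varepsilon$.

**(ii)** Let $\mathcal B$ be the set of data for which $\sigma$ has a trap. Such data blow up. The set $\mathcal B$ is open, because (2.2) depends continuously on the data in $H^1$.

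By Proposition 8 and Section 5, $\mathcal B$ contains Schwartz data $\varphi^0$ of arbitrarily small $H^s$ norm. Let $\varphi\in(H^s)^3$ be arbitrary. As $X\to\infty$, the data $\varphi(\cdot+X)+\varphi^0$ are bounded in $H^1$ and converge locally uniformly to $\varphi^0$.

For each $T$, the corresponding triples (2.2) are bounded in $C([0,T];H^1)\cap C^1([0,T];H^{-1})$, hence equicontinuous in $(t,x)$. Every locally uniform subsequential limit solves the same triangular system with the data arising from $\varphi^0$. By linear uniqueness, it is the triple associated with $\varphi^0$.

So the trap persists for large $X$. Translating back, $\varphi+\varphi^0(\cdot-X)\in\mathcal B$. Thus $\mathcal B$ is dense.

**(iii)** The Strichartz estimate $\|U_1\phi\|_{L^8_tL^4_x}\le C\|\phi\|_2$ (see [13]) gives
$$\|D_2((U_1\phi)^2)(t)\|_2\le Ct^{3/4}\|\phi\|_2^2. \tag{7.1}$$
The dispersive estimate gives $\|D_3\mathcal N(t)\|_\infty\le Ct^{1/2}\sup_{[0,t]}\|\mathcal N\|_1$. Hence
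$$C_Q:=\sup\{|S[\phi](1,0)|:\phi\in\mathcal S,\ \|\phi\|_2=1\}<\infty. \tag{7.2}$$
For $\phi_\lambda=\lambda^{-1/2}\phi(\cdot/\lambda)$, scaling gives
$$S[\phi_\lambda](\lambda^2t,\lambda x)=\lambda^{2d/p_*}S[\phi](t,x). \tag{7.3}$$
By (7.3), translation invariance and density,
$$\|S[\phi](t)\|_\infty\le C_Q\,t^{d/p_*}\|\phi\|_2^d\qquad(\phi\in H^1).$$
The proof of (i) shows that $C_Q>0$.

Let $\|\varphi\|_{H^s}=\varepsilon$ and $t\le\tau\varepsilon^{-p_*}$, with $\tau$ fixed. By (2.2) and (7.1),
$$\|\sigma(t)-S[\varphi_1](t)\|_\infty\le C\varepsilon+Ct^{1/2}\big(\varepsilon^2+\mathbf 1_{d=4}\,\varepsilon^3t^{3/4}\big)=O(\varepsilon^{1/2}),$$
uniformly in $\varphi$. Hence $\|\sigma(t)\|_\infty\le C_Q\tau^{d/p_*}+O(\varepsilon^{1/2})$. This is less than $1$ if $\tau<C_Q^{-p_*/d}$ and $\varepsilon$ is small, which proves the lower bound.

For the upper bound, choose $\phi\in\mathcal S$ with $\|\phi\|_2=1$ and $c=|S[\phi](1,0)|$ close to $C_Q$. After a phase rotation, $S[\phi](1,0)=c$. By (7.3), the datum
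$$\big(c^{-1/d}\lambda^{-2/p_*}\phi_\lambda,\,0,\,0\big)$$
has $\sigma(\lambda^2,0)=1$. Its $H^s$ norm is $\varepsilon(\lambda)=(1+o(1))c^{-1/d}\lambda^{-2/p_*}$ as $\lambda\to\infty$. This norm is continuous in $\lambda$, so it takes all small positive values. The lifespan is at most
$$\lambda^2=(1+o(1))\,c^{-p_*/d}\,\varepsilon(\lambda)^{-p_*}.$$
Letting $c\to C_Q$ completes the proof. ∎
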